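\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper,hcentering,vcentering]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title{\textbf{Biasymptotically quasiperiodic solutions under the optimal decay in time}}
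\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Scarcella proved that an integrable or near-integrable Hamiltonian system, subject to a small force that decays like $|t|^{-\ell}$ with $\ell>3$, has a large set of orbits converging to quasiperiodic solutions as $t\to+\infty$ and as $t\to-\infty$.

We determine the exact decay needed for this conclusion. For smooth perturbations bounded by a nonincreasing function $\alpha(|t|)$, the condition is $\int_0^\infty t^2\alpha(t)^2dt<\infty$, so the critical exponent is $3/2$. Under this condition, in the integrable case almost every orbit that stays in the phase space is biasymptotically quasiperiodic. In the near-integrable case, if the flow is complete, the orbits that are asymptotically quasiperiodic in a given direction of time fill exactly the same measure as the unperturbed tori. Neither statement requires a smallness, non-degeneracy or arithmetic assumption. If the integral diverges, there are perturbations for which almost no orbit is asymptotically quasiperiodic.
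\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the theorem of Kolmogorov, Arnold and Moser, most invariant tori of a non-degenerate integrable Hamiltonian survive a small autonomous perturbation. P\"oschel~\cite{Pos82} showed that the surviving tori can be straightened all at once: in suitable smooth symplectic coordinates, the system is integrable on $\T^n\times D$, where $D$ is a Cantor set of large measure.

This paper is about what remains of these motions when one adds a perturbation that depends on time and dies out as $t\to\pm\infty$. We find the exact rate of decay under which almost all of them reappear as limits of true orbits.

Let us recall what is known. Fortunati and Wiggins~\cite{FW14} and Canadell and de la Llave~\cite{CdlL15} treated exponentially decaying perturbations. The latter authors introduced what is now called an asymptotic KAM torus, a family of tori carried by the flow and converging to an unperturbed one. Scarcella~\cite{Sca22a} constructed such a family, for one torus and one direction of time, for forces of order $t^{-\ell}$ with $\ell>2$. The same exponent marks the short-range class in the classical scattering theory of time-decaying forces~\cite[Chapter 1]{DG97}. For $\ell=2$, the orbits found in~\cite{Sca22b} approach the torus, but they need not follow a quasiperiodic solution on it. Scarcella and Trujillo~\cite{ST26a,ST26b} have recently extended the theory to lower-dimensional tori.

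To describe the work closest to ours we need a definition. Let $\T^n=\R^n/2\pi\Z^n$, let $B_\rho\subset\R^n$ be the open ball of radius $\rho$ about the origin, and put $B=B_1$ and $\cP=\T^n\times B$. We write $\Leb$ for the Lebesgue measure, normalized so that $\T^n$ has measure one. Suppose that, for each $p$ in a set $D\subset B$, the unperturbed system has the solutions $t\mapsto(q+t\omega(p),p)$, $q\in\T^n$.

\begin{definition}\label{def:bi}
An orbit $(q(t),p(t))$ of the perturbed system is asymptotically quasiperiodic in the future if it is defined for all $t\ge0$ and there is $(q_+,p_+)\in\T^n\times D$ such that
\[
\lim_{t\to+\infty}\big(q(t)-t\omega(p_+),\,p(t)\big)=(q_+,p_+).
\]
The same notion in the past is defined with $t\to-\infty$ and a point $(q_-,p_-)$. An orbit with both properties is a biasymptotically quasiperiodic solution.
\end{definition}

This is the notion introduced by Scarcella in~\cite{Sca24}, written for the flat tori to which his theorems apply. He considers small perturbations $f$ with $\partial_qf=O(|t|^{-\ell})$ and $\partial_pf=O(|t|^{1-\ell})$, where $\ell>3$, with further bounds on higher derivatives. In the integrable case $D=B$, he proves that every point of $\T^n\times B_{1/2}$ lies on a biasymptotically quasiperiodic solution. In the near-integrable case, with $\Leb(B\setminus D)<\mu$, he proves this outside a subset of $\cP$ of measure at most $4\mu$.

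We replace $\ell>3$ by the square integrability of $t$ times the size of the perturbation (Theorems~\ref{thmA} and~\ref{thmB}), and we show that no weaker monotone bound is enough (Theorem~\ref{thmC}). We also replace $4\mu$ by $\mu$ for small perturbations, and by $2\mu$ for perturbations of any size when the flow is complete. For small smooth perturbations of $h(p)=|p|^2/2$ of order $|t|^{-\ell}$, the outcome on $\T^n\times B_{1/2}$ is as follows.
\begin{center}
\begin{tabular}{c|l}
decay & biasymptotically quasiperiodic orbits\\ \hline
$\ell>2$ & all\\
$3/2<\ell\le2$ & almost all, but in general not all\\
$\ell\le3/2$ & possibly a set of measure zero
\end{tabular}
\end{center}
The first line is elementary. To our knowledge, the threshold $3/2$ is new.

The proof does not go through asymptotic KAM tori, and we do not construct any. Liouville's theorem gives a set of orbits of the right measure whose actions converge. The difficulty is the phase, because $p(t)-p_+$ need not be integrable. We show that the force oscillates enough for almost every value of $p_+$. More precisely, the increments of the phase over dyadic intervals of time behave like martingale differences in the variable $p_+$.

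Several ideas come from other subjects. Gaining half a power of decay by discarding a null set of frequencies is familiar from one-dimensional Schr\"odinger operators~\cite{CK01}, and so is testing sharpness with random perturbations~\cite{KLS98}. Lemma~\ref{lem:plancherel} is a weighted relative of velocity averaging~\cite{GLPS88}. Lemma~\ref{lem:root} rests on a simple case of the absolute continuity of roots of smooth functions~\cite{CJS83,GG13}. Lemma~\ref{lem:gordin} uses Gordin's martingale--coboundary decomposition~\cite{Gor69}, and Lemma~\ref{lem:flow} adapts the moment method for stochastic flows~\cite{Kun90}. All four lemmas are proved below.

\section{Main results}

We treat the integrable case, the near-integrable case and the optimality of the decay, in this order. Throughout, $r$ is a fixed integer with
\[
r>\frac n2+3 .
\]
For a function $f$ on $\cP\times\R$ we write $f^t=f(\cdot,\cdot,t)$. We call $f$ \emph{admissible} if $f$, $\partial_qf$ and $\partial_pf$ are continuous and the last two are locally Lipschitz in $(q,p)$, locally uniformly in $t$. The space $C^{2,1}$ consists of the functions whose derivatives of order at most two are bounded and Lipschitz.

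\subsection{Integrable case}

\begin{definition}
The space $\cL^2$ consists of the admissible functions $f$ whose derivatives $\partial_q^i\partial_p^jf$, for $|i|\le r$ and $|j|\le1$, are continuous and satisfy
\[
\|f\|_{\cL^2}^2=\int_\R(1+t^2)\,|f^t|_r^2\,dt<\infty,
\qquad |f^t|_r=\max_{|i|\le r,\ |j|\le1}|\partial_q^i\partial_p^jf^t|_{C^0}.
\]
The space $\cL^1$ consists of the admissible functions $g$ with
\[
\|g\|_{\cL^1}=\int_\R\Big((1+|t|)\,|\partial_qg^t|_{C^0}+|\partial_pg^t|_{C^0}\Big)dt<\infty .
\]
\end{definition}

The main object is $\cL^2$. We allow an additional term in $\cL^1$, which is less regular but decays faster, in order to cover all the perturbations of~\cite{Sca24}. Given $\Upsilon\ge1$ and $\varepsilon>0$, not necessarily small, let
\begin{equation}\label{H1}
\begin{cases}
H(q,p,t)=h(p)+f(q,p,t)+g(q,p,t),\quad (q,p,t)\in\cP\times\R,\\
h\in C^2(B),\quad |\partial_p^2h|_{C^{2,1}}\le\Upsilon,\\
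f\in\cL^2,\quad g\in\cL^1,\quad \|f\|_{\cL^2}+\|g\|_{\cL^1}\le\varepsilon .
\end{cases}\tag{$*$}
\end{equation}
We put $\omega=\partial_ph$, and here $D=B$. The orbit of a point $z\in\cP$ is the maximal solution in $\cP$ of Hamilton's equations that equals $z$ at time $0$.

\begin{theoremx}\label{thmA}
Assume~\eqref{H1}. For almost every $z\in\cP$, if the orbit of $z$ is defined for all $t\in\R$, then it is a biasymptotically quasiperiodic solution.

If $\varepsilon$ is smaller than a constant depending only on $n$, the orbit of almost every point of $\T^n\times B_{1/2}$ is biasymptotically quasiperiodic. If moreover $f=0$, this holds for every point of $\T^n\times B_{1/2}$.
\end{theoremx}

Exceptional orbits do occur. For $n=1$ and $0<c<1/2$, the Hamiltonian
\[
H=\frac{p^2}2+\frac{c}{(1+|t|)^2}\,\sin\big(q-c\log(1+|t|)\big)
\]
has the orbit $q(t)=c\log(1+t)$, $p(t)=c/(1+t)$, $t\ge0$. Its action tends to $0$ and its angle has no limit.

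\subsection{Near-integrable case}

Given $\Upsilon\ge1$, $\varepsilon>0$ and $\mu>0$, let
\begin{equation}\label{H2}
\begin{cases}
H(q,p,t)=h(p)+R(q,p)+f(q,p,t)+g(q,p,t),\\
h,\ f,\ g\ \text{ as in~\eqref{H1}},\\
R\in C^2(\cP),\quad |\partial_p^2R|_{C^{2,1}}\le\Upsilon,\\
D\subset B\ \text{ a Borel set},\quad \Leb(B\setminus D)<\mu,\\
R=\partial_pR=0\ \text{ on }\T^n\times D .
\end{cases}\tag{$**$}
\end{equation}
The autonomous part $h+R$ is that of~\cite{Sca24}, where it is motivated by P\"oschel's normal form. Let $\cW_+$ (resp.\ $\cW_-$) be the set of points whose orbit is asymptotically quasiperiodic in the future (resp.\ in the past). These are Borel sets, and $\cW=\cW_+\cap\cW_-$ is the set of initial points of biasymptotically quasiperiodic solutions. Definition~\ref{def:bi} provides maps
\[
\Omega_\pm:\cW_\pm\to\T^n\times D,\qquad \Omega_\pm(z)=(q_\pm,p_\pm).
\]
We say that the flow is \emph{complete} if every solution in $\cP$, with any initial time, extends to all $t\in\R$. This holds, for example, if $\partial_qH=0$ for $p$ near $\partial B$.

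\begin{theoremx}\label{thmB}
Assume~\eqref{H2}.
\begin{enumerate}
\item If the flow is complete then, whatever the value of $\varepsilon$, the maps $\Omega_\pm$ send the Lebesgue measure on $\cW_\pm$ to the Lebesgue measure on $\T^n\times D$. In particular,
\[
\Leb(\cW_+)=\Leb(\cW_-)=\Leb(D),\qquad \Leb(\cP\setminus\cW)<2\mu .
\]
\item There are $\varepsilon_0(n,\Upsilon)>0$ and $C(n)$ such that, whether or not the flow is complete, $\varepsilon\le\varepsilon_0$ implies $\Leb(\cP\setminus\cW)<2\mu+C(n)\varepsilon$.
\item For every $\eta>0$ there is $\varepsilon_1(n,\Upsilon,D,\eta)>0$ such that, whether or not the flow is complete, $\varepsilon\le\varepsilon_1$ implies
\[
\Leb\big(\cW\,\triangle\,(\T^n\times D)\big)<\eta .
\]
In particular, $\Leb(\cP\setminus\cW)<\mu$ for $\varepsilon$ small enough.
\end{enumerate}
\end{theoremx}

The Hamiltonians of the two main theorems of~\cite{Sca24} fall under the case $f=0$. Indeed, their perturbation belongs to $\cL^1$. Moreover, $\partial_p^2H^t$ is there bounded in $C^3$ and converges uniformly to $\partial_p^2(h+R)$, which therefore lies in $C^{2,1}$. Moving the average of $R$ over $\T^n$ into $h$ does not change $\omega$ on $D$, and gives~\eqref{H2}.

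Theorems~\ref{thmA} and~\ref{thmB} will both be derived from a statement about individual tori. Let $D^*$ be the set of points of $D$ at which $D$ has Lebesgue density one, so that $\Leb(D\setminus D^*)=0$. For $t\ge0$, put
\begin{equation}\label{defA}
A(t)=\varepsilon e^{-t}+\int_t^\infty|\partial_q(f+g)^s|_{C^0}\,ds .
\end{equation}
The first term only serves to make $A$ positive. We say that an orbit is \emph{captured} by $p_0$ if, for all large $t$, it is defined and satisfies $|p(t)-p_0|\le2A(t)$.

\begin{theorem}\label{thmPhase}
Assume~\eqref{H2}. There is a Borel set $\cN\subset B$ of measure zero, empty if $f=0$, with the following property. For every orbit captured by a point $p_0\in D^*\setminus\cN$, the phase $q(t)-t\omega(p_0)$ converges as $t\to+\infty$, and
\begin{equation}\label{dyadic}
\lim_{j\to\infty}2^j\big(\omega(p(2^j))-\omega(p_0)\big)=0 .
\end{equation}
\end{theorem}

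\subsection{Optimality of the decay}

\begin{theoremx}\label{thmC}
Let $h$ be as in~\eqref{H1}, and suppose that the matrix $\partial_p^2h(p)$ is nonzero for almost every $p\in B$. Let $\alpha:[0,\infty)\to(0,\infty)$ be nonincreasing, with
\[
\int_0^\infty t^2\alpha(t)^2\,dt=\infty .
\]
Then there are $c_1,\dots,c_n\in C^\infty(\R,\mathbb C)$ with $|c_\nu(t)|\le\alpha(|t|)$ such that, for
\[
H(q,p,t)=h(p)+\operatorname{Re}\sum_{\nu=1}^nc_\nu(t)e^{\ii q_\nu}
\]
and $D=B$, the set $\cW_+$ has measure zero.
\end{theoremx}

Thus, for such an $h$ and a nonincreasing $\alpha$, the conclusion of Theorem~\ref{thmA} holds for all smooth $f$ with $|f^t|_r=O(\alpha(|t|))$ if and only if $\int_0^\infty t^2\alpha^2dt<\infty$. Since $\alpha$ can be multiplied by any positive constant, a smallness assumption does not help. Taking $R=0$ shows that the decay in Theorem~\ref{thmB} is optimal as well. We do not claim that the regularity $r$ is optimal.

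\section{Functional setting}

This section collects the estimates that follow directly from the hypotheses, and the facts about martingales that we use. The Hamiltonian $-H(q,p,-t)$ satisfies the same hypotheses as $H$, and its orbits are those of $H$ run backwards. It is therefore enough to study $t\ge0$. We put $a(t)=|f^t|_r$ and
\begin{align*}
\be_0(t)&=A(t)^2+\int_t^\infty\Big(A(s)^4+a(s)A(s)+|\partial_qg^s|_{C^0}\Big)ds,\\
\be(t)&=\be_0(t)+a(t)+|\partial_pg^t|_{C^0}.
\end{align*}

\begin{proposition}\label{prop:A}
There is $C_0=C_0(n)$ such that $2A(0)+\|A\|_{L^2(0,\infty)}\le C_0\varepsilon$. The function $t\mapsto\int_t^\infty a$ is in $L^2(0,\infty)$, and $\be_0$ and $\be$ are in $L^1(0,\infty)$.
\end{proposition}

\begin{proof}
The Cauchy--Schwarz inequality gives $\int_0^\infty a\le2\varepsilon$, and Hardy's inequality gives
\[
\int_0^\infty\Big(\int_t^\infty a\Big)^2dt\le4\int_0^\infty t^2a^2\,dt\le4\varepsilon^2 .
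\]
The function $\int_t^\infty|\partial_qg^s|_{C^0}ds$ has norm at most $\varepsilon$ in $L^1$ and in $L^\infty$, hence in $L^2$. This proves the bound on $A$. Since $A$ decreases, $sA(s)^2\le\|A\|_{L^2}^2$. By Fubini's theorem,
\begin{align*}
\int_0^\infty\be_0&=\|A\|_{L^2}^2+\int_0^\infty s\big(A^4+aA+|\partial_qg^s|_{C^0}\big)ds\\
&\le\|A\|_{L^2}^2+\|A\|_{L^2}^4+\varepsilon\|A\|_{L^2}+\varepsilon .
\end{align*}
The other two terms of $\be$ are integrable too.
\end{proof}

Although $R$ is only assumed to vanish to second order, it is flatter at density points.

\begin{proposition}\label{prop:flat}
There is $K=K(n,\Upsilon)$ such that, for $p_0\in D^*$ and $(q,p)\in\cP$,
\[
|\partial_pR(q,p)|\le K|p-p_0|^2,\qquad|\partial_qR(q,p)|\le K|p-p_0|^4 .
\]
\end{proposition}

\begin{proof}
If a $C^1$ function on $B$ vanishes on $D^*$, so does its gradient. Otherwise it would have no zero in a small open cone with vertex at a point of $D^*$, where $D^*$ has density one.

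Applied to $\partial_pR(q,\cdot)$, this shows that $\partial_p^2R=0$ on $\T^n\times D^*$. Hence $\partial_q\partial_p^2R=0$ on this set and, by the same remark, $\partial_p\partial_q\partial_p^2R=0$ on it. As $\partial_p^2R\in C^{2,1}$, we obtain
\[
|\partial_p^2R(q,p)|\le C(n)\Upsilon|p-p_0|,\qquad|\partial_q\partial_p^2R(q,p)|\le C(n)\Upsilon|p-p_0|^2 .
\]
Integrating the first bound from $p_0$ to $p$ gives the estimate of $\partial_pR$. For $\partial_qR$, differentiate $R(q,p_0+I)=\int_0^1(1-\tau)\,\partial_p^2R(q,p_0+\tau I)\cdot I^2\,d\tau$ with respect to $q$.
\end{proof}

We use three standard facts about real martingales; see~\cite{Wil91}.
\begin{enumerate}
\item[(M1)] Nonnegative supermartingales and martingales bounded in $L^2$ converge almost surely to a finite limit.
\item[(M2)] A martingale with uniformly bounded increments almost surely fails to converge on the event where the sum of the conditional variances of its increments is infinite.
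\item[(M3)] If a martingale $(X_m)$ has $X_0=0$ and $|X_m-X_{m-1}|\le b_m$ for constants $b_m$, then $\E\max_m|X_m|^4\le C(\sum b_m^2)^2$ with an absolute constant $C$. This follows from the maximal Azuma--Hoeffding inequality.
\end{enumerate}

\section{Orbits with convergent actions}

Let $\psi_s^t$ be the flow of $H$ from time $s$ to time $t$. It is defined on an open subset of $\cP$, it is injective, and it preserves $\Leb$ by Liouville's theorem. We deduce an upper and a lower bound for the measure of the orbits with a prescribed limit. Call a Borel map $\Phi$ \emph{non-concentrating} if $\Leb(\Phi^{-1}(E))\le\Leb(E)$ for every Borel set $E$.

\begin{proposition}\label{prop:upper}
A pointwise limit of a sequence of non-concentrating maps from a Borel subset of $\cP$ to $\R^n$, or to $\T^n\times\R^n$, is non-concentrating. In particular, $z\mapsto p_+(z)=\lim_{t\to+\infty}p(t)$ is non-concentrating on the set where it is defined.
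\end{proposition}

\begin{proof}
If $\Phi_j\to\Phi$ and $E$ is open, then $\Phi^{-1}(E)\subset\liminf_j\Phi_j^{-1}(E)$, and Fatou's lemma applies. Outer regularity extends the inequality to Borel sets. For the last claim take $\Phi_j(z)=p(j)$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $E\subset D^*$ be compact, and let $t_0\ge0$ satisfy
\begin{equation}\label{t0}
2A(t_0)<\operatorname{dist}(E,\partial B),\qquad16K\int_{t_0}^\infty A^3<1 .
\end{equation}
There is a compact set $S\subset\cP$ with $\Leb(S)\ge\Leb(E)$ such that every solution lying in $S$ at time $t_0$ is defined for $t\ge t_0$ and satisfies, for some $p_0\in E$,
\begin{equation}\label{capt}
|p(t)-p_0|\le2A(t)
\end{equation}
for all $t\ge t_0$.
\end{proposition}

\begin{proof}
For $T>t_0$, let $S_T$ be the set of positions at time $t_0$ of the solutions that exist on $[t_0,T]$ and satisfy~\eqref{capt} there for some $p_0\in E$. By~\eqref{t0} these solutions stay in a fixed compact subset of $\cP$. Hence the sets $S_T$ are compact, and they decrease with $T$.

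Take a solution with $p(T)=p_0\in E$ and follow it backwards. If~\eqref{capt} holds on $[t,T]\subset[t_0,T]$, Proposition~\ref{prop:flat} gives
\[
|p(t)-p_0|\le A(t)+16K\int_t^TA^4\le A(t)\Big(1+16K\int_{t_0}^\infty A^3\Big)<2A(t).
\]
By continuity, the solution exists and satisfies~\eqref{capt} on the whole of $[t_0,T]$. Thus $S_T\supset\psi_T^{t_0}(\T^n\times E)$, so $\Leb(S_T)\ge\Leb(E)$. The same bound holds for $S=\bigcap_TS_T$. For a point of $S$, the sets of suitable $p_0\in E$ are compact, nonempty and decreasing in $T$, so one $p_0$ works for all $T$.
\end{proof}

\section{Proof of Theorem~\ref{thmA} assuming Theorem~\ref{thmPhase}}

Hypothesis~\eqref{H1} is the case $R=0$, $D=D^*=B$ of~\eqref{H2}. Since $\dot p=-\partial_q(f+g)$, along an orbit defined for all $t\ge0$ the action has a limit $p_+\in\overline B$, and $|p(t)-p_+|\le A(t)$. So the orbit is captured by $p_+$. By Theorem~\ref{thmPhase}, it is asymptotically quasiperiodic in the future unless $p_+\in\cN\cup\partial B$. By Proposition~\ref{prop:upper}, this happens only for a null set of initial points. The same argument applies in the past, and the first claim follows.

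If $C_0\varepsilon\le1/2$, then $A(0)\le1/4$, and likewise in the past. The orbits starting in $\T^n\times B_{1/2}$ then remain in $\T^n\times B_{3/4}$. They are defined for all times and have $p_\pm\in B$. If $f=0$, then $\cN$ is empty and there is no exception.\qed

\section{Proof of Theorem~\ref{thmPhase}}

\subsection{Outline of the proof}

For $p_0\in B$, $\theta\in\R^n$ and $t\ge0$, define
\[
F(\theta,t;p_0)=\partial_p^2h(p_0)\,\partial_qf\big(\theta+t\omega(p_0),p_0,t\big),\qquad
M(\theta,t;p_0)=\int_t^\infty F(\theta,s;p_0)\,ds .
\]
We usually omit $p_0$, and we write $F^t$ and $M^t$ for these functions of $\theta$.

Consider an orbit captured by $p_0\in D^*$. Lift $q(t)$ to $\R^n$ and put $\theta(t)=q(t)-t\omega(p_0)$. For large $t$ we have $p(t)-p_0=\int_t^\infty\partial_qH\,ds$, and Proposition~\ref{prop:flat} gives, along the orbit,
\[
\partial_qH=\partial_qf(q(s),p_0,s)+O\big(A^4+aA+|\partial_qg^s|_{C^0}\big).
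\]
Moreover, $\omega(p)-\omega(p_0)=\partial_p^2h(p_0)(p-p_0)+O(A^2)$ and $\partial_pR=O(A^2)$. With $V(t)=\int_t^\infty F(\theta(s),s)\,ds$, it follows that
\begin{equation}\label{reduced}
\omega(p(t))-\omega(p_0)=V(t)+O(\be_0(t)),\qquad\dot\theta(t)=V(t)+O(\be(t)).
\end{equation}
The function $\be$ is integrable. The function $\be_0$ is integrable and decreasing, hence $o(1/t)$. If $f=0$, then $V=0$ and the theorem is proved with $\cN=\emptyset$.

In general we will show that, for almost every $p_0$, one has $\dot\theta=M(\theta,t)$ up to an integrable error. On the interval $J_j=[2^j,2^{j+1}]$, the phase then moves by approximately
\[
N_j(\theta)=\int_{J_j}M(\theta,t)\,dt,\qquad j\ge0 .
\]
The estimates of Section~\ref{sec:hom} make the $N_j$ square summable, which is not enough for convergence. In Section~\ref{sec:mart} we show that they are martingale differences in $p_0$, up to a telescoping term. Section~\ref{sec:flow} proves that the corresponding recurrences converge, and Section~\ref{sec:end} concludes.

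\subsection{Preliminary settings}

The ball $B$ is a countable union of closed cubes with sides parallel to the axes, so it suffices to prove the theorem for almost every $p_0$ in one such cube $Q$. In the rest of this section, constants $C$ may depend on $n$, $r$, $\Upsilon$ and $Q$.

We regard $Q$, with its normalized Lebesgue measure, as a probability space. Let $\cF_i$, $i\ge0$, be the $\sigma$-algebra generated by the partition of $Q$ into $2^{ni}$ equal cubes. Let $\E_i$ be the conditional expectation given $\cF_i$, and put $\Delta_0=\E_0$ and $\Delta_i=\E_i-\E_{i-1}$. Let $\cH$ be the Sobolev space $H^{r-1}(\T^n,\R^n)$. It embeds in $C^2$ because $r-1>n/2+2$. The symbol $\|\cdot\|$ denotes the norm of $L^2(Q)$, or that of $L^2(Q,\cH)$ for functions with values in $\cH$.

For a Lipschitz function $\phi$ on an interval $L$ of length $|L|$, we have the elementary inequality
\begin{equation}\label{trace}
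\sup_L|\phi|^2\le\frac1{|L|}\int_L|\phi|^2+2\int_L|\phi|\,|\phi'| .
\end{equation}
The next two lemmas take the place of a non-degeneracy condition on $h$.

\begin{lemma}\label{lem:root}
Let $L$ be a compact interval and let $u\in C^3(L,\R)$ satisfy $|u'|_{C^2}\le\Lambda$. For every Borel function $\phi\ge0$ on $\R$,
\[
\int_L|u'|^{3/2}\,\phi(u)\,dx\le C(\Lambda,|L|)\int_\R\phi .
\]
\end{lemma}

\begin{proof}
This is an inequality between two Radon measures on $\R$, so we may take $\phi$ continuous with compact support. Put $w=u'$. For $\eta>0$, the function $v=\operatorname{sgn}(w)\big(\sqrt{|w|+\eta}-\sqrt\eta\big)$ is $C^1$, with $|v|\le\sqrt\Lambda$ and $|v'|=|w'|/(2\sqrt{|w|+\eta})$.

On a connected component $L'$ of $\{w'\ne0\}$ the function $w$ is monotone, so
\[
\int_{L'}|v'|\le\int_{w(L')}\frac{dy}{2\sqrt{|y|}}\le\sqrt{2\,|w(L')|}.
\]
If $w'$ has no zero, there is one component, and $|w(L)|\le2\Lambda$. Otherwise $w'$ vanishes at an endpoint of each $L'$, so that $|w(L')|\le\Lambda|L'|^2$. In both cases $\int_L|v'|\le C(\Lambda,|L|)$.

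Let $\Phi(y)=\int_{-\infty}^y\phi$. An integration by parts gives
\[
\int_Lv\,w\,\phi(u)=\int_Lv\,(\Phi\circ u)'\le\Big(2\sqrt\Lambda+\int_L|v'|\Big)\int_\R\phi .
\]
As $\eta\to0$, $vw$ converges uniformly to $|w|^{3/2}$.
\end{proof}

\begin{lemma}\label{lem:plancherel}
Let $k\in\Z^n\setminus\{0\}$ and $1\le\nu\le n$, and put
\begin{equation}\label{uw}
\lambda=|k|,\qquad u(p)=\frac{k\cdot\omega(p)}{|k|},\qquad w=\partial_{p_\nu}u .
\end{equation}
Let $J$ be an interval. Let $b$ and $\partial_{p_\nu}b$ be continuous on $Q\times J$ and bounded by an integrable function of $t$. Then
\[
\Big\|\,|w|^{3/4}\int_Jb(\cdot,t)\,e^{\ii\lambda tu}\,dt\Big\|^2\le\frac C\lambda\int_J\Big(\|b(\cdot,t)\|^2+\|\partial_{p_\nu}b(\cdot,t)\|^2\Big)dt .
\]
\end{lemma}

\begin{proof}
Note that $|w|_{C^2}\le C$ uniformly in $k$. Fix all coordinates of $p$ except $x=p_\nu$, which ranges over an interval $L$. For $\xi\in\R$, put
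\[
\tilde b(x,\xi)=\int_Jb(x,t)e^{\ii\lambda t\xi}dt,\qquad\phi(\xi)=\int_L\big(|\tilde b|^2+|\partial_x\tilde b|^2\big)(x,\xi)\,dx .
\]
By~\eqref{trace}, $|\tilde b(x,u(x))|^2\le C\phi(u(x))$. Lemma~\ref{lem:root} and Plancherel's theorem give
\[
\int_L|w|^{3/2}|\tilde b(x,u(x))|^2dx\le C\int_\R\phi=\frac{2\pi C}\lambda\int_J\int_L\big(|b|^2+|\partial_xb|^2\big)dx\,dt .
\]
It remains to integrate over the other coordinates.
\end{proof}

\subsection{Homological equation}\label{sec:hom}

The function $\varkappa(q,t)=M(q-t\omega,t)$ is the decaying solution of
\[
\omega\cdot\partial_q\varkappa+\partial_t\varkappa=-\partial_p^2h\,\partial_qf .
\]
The uniform estimates for this equation in~\cite{Sca24} lose one power of $t$. In quadratic mean over $p_0$, only half a power is lost, as we now show.

Let $f_k(p,t)$ be the Fourier coefficients of $f$ with respect to $q$, and put $a_k(t)^2=\|f_k(\cdot,t)\|^2+\|\partial_pf_k(\cdot,t)\|^2$. By Parseval's identity,
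\begin{equation}\label{parseval}
\sum_{k\ne0}|k|^{2r}a_k(t)^2\le Ca(t)^2 .
\end{equation}
The function $F^t$ has zero average. In the notation~\eqref{uw}, the $\nu$-th component of its $k$-th Fourier coefficient is
\begin{equation}\label{Fk}
\ii\lambda\,w\,f_k\,e^{\ii\lambda tu}.
\end{equation}
The factor $w$, which comes from $\partial_p^2h$, supplies the weight required by Lemma~\ref{lem:plancherel}. Let $m(t)=\sup_\theta|M^t|+\sup_\theta|\partial_\theta M^t|$. This is a continuous function of $t$ and $p_0$.

\begin{lemma}\label{lem:hom}
We have $\sum_j4^j\|M^{2^j}\|^2<\infty$. For almost every $p_0\in Q$,
\begin{equation}\label{good}
\int_1^\infty t\,m(t)\big(m(t)+\be(t)\big)dt<\infty,\qquad\lim_{j\to\infty}2^jm(2^j)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:plancherel} to~\eqref{Fk} on $[t,\infty)$, using $|w|\le C|w|^{3/4}$, and sum over $k$ and $\nu$ with~\eqref{parseval}. This gives
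\[
\|m(t)\|^2\le C\|M^t\|^2\le C\int_t^\infty a^2 .
\]
Hence $\sum_j4^j\|M^{2^j}\|^2$ and $\int_1^\infty t\|m(t)\|^2dt$ are at most $C\int_0^\infty t^2a^2dt$. Also $t\|m(t)\|\le C\varepsilon$. Since $\be$ does not depend on $p_0$, the expectation of $\int_1^\infty t\,m\,\be\,dt$ is at most $C\varepsilon\int_1^\infty\be$. Therefore the integral in~\eqref{good} and the series $\sum4^jm(2^j)^2$ are finite almost everywhere.
\end{proof}

\subsection{Martingale decomposition}\label{sec:mart}

\begin{lemma}\label{lem:gordin}
There are $d_j,\kappa_j\in L^2(Q,\cH)$, $j\ge0$, such that
\[
N_j=d_j+\kappa_j-\kappa_{j+1},\qquad\Delta_jd_j=d_j,\qquad\sum_j\big(\|d_j\|^2+\|\kappa_j\|^2\big)<\infty .
\]
\end{lemma}

\begin{proof}
Put $Y_j=\int_{J_j}tF^t\,dt$ and $\delta_j^2=\int_{J_j}t^2a^2dt$, so that $\sum\delta_j^2<\infty$. The main point is the estimate
\begin{equation}\label{almost}
\|\Delta_iY_j\|\le C\,2^{-|i-j|/16}\,\delta_j,\qquad i,j\ge0 .
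\end{equation}

\emph{Reduction to one Fourier mode.} Fix $j$, $k\ne0$ and $\nu$. We use the notation~\eqref{uw} and write $T=2^j$, $\partial=\partial_{p_\nu}$ and $\delta^2=\int_{J_j}t^2a_k^2\,dt$. The $\nu$-th component of the $k$-th Fourier coefficient of $Y_j$ is
\[
y=\ii\lambda w\,G,\qquad G=\int_{J_j}t\,f_k\,e^{\ii\lambda tu}dt .
\]
By~\eqref{parseval}, estimate~\eqref{almost} follows once we prove
\begin{equation}\label{mode}
\|\Delta_iy\|\le C\lambda\,2^{-|i-j|/16}\,\delta .
\end{equation}
Lemma~\ref{lem:plancherel} gives
\begin{equation}\label{Gy}
\big\||w|^{3/4}G\big\|\le C\lambda^{-1/2}\delta,\qquad\|y\|\le C\lambda^{1/2}\delta .
\end{equation}
We will also use $\int_{J_j}a_k\le T^{-1/2}\delta$, which is the Cauchy--Schwarz inequality.

\emph{The case $i>j$.} The gradient of $y$ with respect to $p$ is
\[
\nabla y=\ii\lambda\int_{J_j}t\,\nabla(wf_k)\,e^{\ii\lambda tu}dt-\lambda^2w\,\nabla u\int_{J_j}t^2f_k\,e^{\ii\lambda tu}dt .
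\]
The first term has norm at most $C\lambda T^{1/2}\delta$. By Lemma~\ref{lem:plancherel}, the second has norm at most $C\lambda^{3/2}T\delta$. The Poincar\'e inequality on the cubes of $\cF_{i-1}$ yields
\[
\|\Delta_iy\|\le\|y-\E_{i-1}y\|\le C2^{-i}\|\nabla y\|\le C\lambda^{3/2}2^{j-i}\delta .
\]
The geometric mean of this bound and of $\|\Delta_iy\|\le C\lambda^{1/2}\delta$ implies~\eqref{mode}.

\emph{The case $i\le j$.} Here we use that $y$ is almost a derivative. Put
\[
S=\int_{J_j}f_k\,e^{\ii\lambda tu}dt,\qquad U=\int_{J_j}(\partial f_k)\,e^{\ii\lambda tu}dt .
\]
Then $\partial S=y+U$ and $\|S\|+\|U\|\le2T^{-1/2}\delta$. Lemma~\ref{lem:plancherel} gives $\||w|^{3/4}S\|\le C\delta/T$.

Let $\tau=2^{(i-j)/4}\le1$, and note that $T^{-1/2}\le\tau^2$. The function $\chi=\min(1,|w|/\tau)$ is Lipschitz, with $|\partial\chi|\le C/\tau$, and almost everywhere
\begin{equation}\label{split}
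y=(1-\chi)y-\chi U-(\partial\chi)S+\partial(\chi S).
\end{equation}
Since $(1-\chi)|w|\le\tau^{1/4}|w|^{3/4}$, estimate~\eqref{Gy} gives $\|(1-\chi)y\|\le C\lambda\tau^{1/4}\delta$. Next,
\[
\|\chi U\|+\|(\partial\chi)S\|\le C\tau^{-1}T^{-1/2}\delta\le C\tau\delta .
\]
For the last term put $\phi=\chi S$. By~\eqref{Gy},~\eqref{split} and the bounds just obtained, $\|\partial\phi\|\le C\lambda\delta$. Since $\chi\le(|w|/\tau)^{3/4}$ and $2^i/T=\tau^4$, we also have $2^i\|\phi\|\le C\tau^{13/4}\delta\le C\tau\delta$.

Each cube of $\cF_i$ is a union of segments $L$ parallel to the $\nu$-th axis, whose length is $2^{-i}$ times the side of $Q$. The mean of $\partial\phi$ on $L$ has modulus at most $2|L|^{-1}\sup_L|\phi|$. By Jensen's inequality and~\eqref{trace},
\[
\|\E_i\partial\phi\|^2\le C\big(4^i\|\phi\|^2+2^i\|\phi\|\,\|\partial\phi\|\big)\le C\lambda\tau\delta^2 .
\]
Altogether $\|\Delta_iy\|\le\|\E_iy\|\le C\lambda\tau^{1/4}\delta$. This is~\eqref{mode}, and~\eqref{almost} is proved.

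\emph{The decomposition.} We have $Y_j=\sum_i\Delta_iY_j$ in $L^2(Q,\cH)$. Define $d_i=\sum_j\Delta_iY_j$ and
\[
\tilde\kappa_l=\sum_{i<l}d_i-\sum_{j<l}Y_j=\sum_{i<l\le j}\Delta_iY_j-\sum_{j<l\le i}\Delta_iY_j .
\]
Then $\Delta_ld_l=d_l$ and $Y_l=d_l+\tilde\kappa_l-\tilde\kappa_{l+1}$. By~\eqref{almost},
\[
\|d_l\|+\|\tilde\kappa_l\|\le C\sum_j2^{-|l-j|/16}\delta_j,
\]
which is square summable in $l$ by Young's inequality. Finally, an integration by parts gives $N_j=Y_j+2^{j+1}M^{2^{j+1}}-2^jM^{2^j}$. By Lemma~\ref{lem:hom}, $\kappa_j=\tilde\kappa_j-2^jM^{2^j}$ has the required properties.
\end{proof}

\subsection{Compositions of martingale differences}\label{sec:flow}

The errors in~\eqref{reduced} depend on the whole orbit, so the phase itself is not a martingale. We need a convergence statement that holds for all summable errors simultaneously.

\begin{lemma}\label{lem:flow}
Let $d_j$ be as in Lemma~\ref{lem:gordin}. For almost every $p_0\in Q$, every sequence $(x_j)_{j\ge j_0}$ in $\R^n$ with $\sum_j|x_{j+1}-x_j-d_j(x_j)|<\infty$ converges.
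\end{lemma}

\begin{proof}
We use Euclidean norms for all tensors. Each cube of $\cF_{j-1}$ consists of $2^n$ cubes of $\cF_j$, so $|d_j|_\cH^2\le2^n\E_{j-1}|d_j|_\cH^2$ for $j\ge1$. Hence
\[
\sup_x\big(|d_j(x)|+|\partial_xd_j(x)|+|\partial_x^2d_j(x)|\big)\le\sigma_j,\qquad\sigma_j=C\big(\E_{j-1}|d_j|_\cH^2\big)^{1/2}.
\]
Here $\sigma_j$ is $\cF_{j-1}$-measurable, and $\sum\sigma_j^2<\infty$ almost surely.

For $l\ge1$, multiply $d_j$ and $\sigma_j$ by the indicator of the event $\{j\ge l,\ \sum_{i=l}^j\sigma_i^2\le1/4\}$, which belongs to $\cF_{j-1}$. This preserves the relation $\E_{j-1}d_j=0$. For almost every $p_0$, there is an $l$ for which no term with $j\ge l$ is changed. We may therefore assume that $\sum_{j\ge1}\sigma_j^2\le1/4$ everywhere.

Then each $\mathrm{Id}+d_j$ is a $C^2$ diffeomorphism of $\R^n$. Put $\Psi_1=\mathrm{Id}$ and $\Psi_{j+1}=(\mathrm{Id}+d_j)\circ\Psi_j$. The map $\Psi_j$ is $\cF_{j-1}$-measurable, and $\Psi_j-\mathrm{Id}$ is periodic. We claim that, almost surely, $P_j=\partial_x\Psi_j$ satisfies
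\begin{equation}\label{bilip}
\sup_j\big(|P_j|_{C^0}+|P_j^{-1}|_{C^0}\big)<\infty .
\end{equation}
Fix $x$ and let $G_j=(\partial_xd_j)(\Psi_j(x))$. Then
\begin{gather*}
P_{j+1}=(\mathrm{Id}+G_j)P_j,\qquad P_{j+1}^{-1}=P_j^{-1}\big(\mathrm{Id}-G_j+O(\sigma_j^2)\big),\\
\partial_xP_{j+1}=(\mathrm{Id}+G_j)\,\partial_xP_j+(\partial_x^2d_j)(\Psi_j(x))\,(P_j\otimes P_j).
\end{gather*}
The terms that are linear in $d_j$ have zero conditional expectation given $\cF_{j-1}$. So the vector $Z_j=(P_j\otimes P_j,\ \partial_xP_j,\ P_j^{-1})$ satisfies
\[
|Z_{j+1}-Z_j|\le C\sigma_j|Z_j|,\qquad|\E_{j-1}(Z_{j+1}-Z_j)|\le C\sigma_j^2|Z_j| .
\]
Taylor's formula at order two for the function $|Z|^{6n}$ now gives
\[
\E_{j-1}|Z_{j+1}|^{6n}\le(1+C\sigma_j^2)\,|Z_j|^{6n}.
\]
Thus $\prod_{i=1}^j(1+C\sigma_i^2)^{-1}\int_{\T^n}|Z_{j+1}|^{6n}dx$ is a nonnegative supermartingale. By (M1), $\sup_j\int_{\T^n}|Z_j|^{6n}dx$ is finite almost surely. Since $|\partial_x(P_j^{-1})|\le|Z_j|^3$, both $P_j$ and $P_j^{-1}$ are then bounded in $W^{1,2n}(\T^n)$. This space embeds in $C^0$, which proves~\eqref{bilip}.

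By~\eqref{bilip}, the maps $\Psi_j$ and $\Psi_j^{-1}$ are almost surely Lipschitz, uniformly in $j$. For fixed $x$, the sequence $\Psi_j(x)$ is a martingale bounded in $L^2$. Almost surely it converges for all rational $x$, and hence for all $x$.

Fix a $p_0$ with these properties and a sequence $(x_j)$ as in the statement, and put $y_j=\Psi_j^{-1}(x_j)$. Then
\[
\Psi_{j+1}(y_{j+1})-\Psi_{j+1}(y_j)=x_{j+1}-x_j-d_j(x_j).
\]
Hence $\sum|y_{j+1}-y_j|<\infty$, and $y_j$ has a limit $y$. Therefore $x_j=\Psi_j(y_j)=\Psi_j(y)+o(1)$ converges.
\end{proof}

\subsection{Convergence of the phase}\label{sec:end}

For $p_0\in Q$ outside a null set, property~\eqref{good} holds, the conclusion of Lemma~\ref{lem:flow} holds, and
\begin{equation}\label{ptwise}
N_j=d_j+\kappa_j-\kappa_{j+1}\ \text{ for all }j,\qquad\sum_j\big(|d_j|_{C^1}^2+|\kappa_j|_{C^1}^2\big)<\infty .
\end{equation}
Fix such a $p_0\in D^*$ and an orbit captured by it. Let $t_1\ge1$ be such that~\eqref{reduced} holds for $t\ge t_1$. From now on, constants may depend on $p_0$ and $H$.

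\emph{Reduction to a first-order equation.} Put $\Gamma^2=\int_1^\infty t\,m^2dt$ and
\[
\rho(t)=\int_t^\infty m(s)\,|\dot\theta(s)|\,ds .
\]
Since $|V(t)|\le C\int_t^\infty a$, Proposition~\ref{prop:A} shows that $V\in L^2$. By~\eqref{reduced} and~\eqref{good},
\begin{equation}\label{apriori}
\rho(t)\le t^{-1/2}\,\Gamma\,\|V\|_{L^2}+\frac Ct\int_1^\infty s\,m\,\be\,ds=O(t^{-1/2}).
\end{equation}
Integrating $\frac d{ds}M(\theta(s),s)=-F+\partial_\theta M\,\dot\theta$ over $[t,\infty)$, we find
\begin{equation}\label{VM}
|V(t)-M(\theta(t),t)|\le\rho(t).
\end{equation}
Hence $|\dot\theta|\le m+\rho+C\be$, and so $-\dot\rho\le m\rho+m(m+C\be)$. For $t_1\le t\le T$, Gronwall's lemma gives
\[
\rho(t)\le\rho(T)\,e^{\int_t^Tm}+\int_t^Te^{\int_t^sm}\,m(s)\big(m(s)+C\be(s)\big)ds .
\]
By the Cauchy--Schwarz inequality, $\int_t^sm\le\Gamma\sqrt{\log(s/t)}\le\Gamma^2+\frac14\log(s/t)$. In view of~\eqref{apriori}, the first term tends to zero as $T\to\infty$. We obtain
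\[
\rho(t)\le C\int_t^\infty(s/t)^{1/4}\,m\,(m+\be)\,ds,\qquad
\int_{t_1}^\infty\rho\le C\int_{t_1}^\infty s\,m\,(m+\be)\,ds<\infty .
\]
As $\rho$ is nonincreasing, $\rho(t)=o(1/t)$. By~\eqref{reduced} and~\eqref{VM},
\[
|\omega(p(t))-\omega(p_0)|\le m(t)+\rho(t)+C\be_0(t),
\]
and~\eqref{dyadic} follows from~\eqref{good}. Moreover, $|\dot\theta-M(\theta,t)|\le\rho+C\be$ is integrable.

\emph{Passage to dyadic times.} For $2^j\ge t_1$, put
\[
\theta_j=\theta(2^j),\qquad m_j=\int_{J_j}m,\qquad e_j=\int_{J_j}|\dot\theta-M(\theta,t)|\,dt .
\]
Then $\sum e_j<\infty$. Also $\sum m_j^2<\infty$, because $m_j^2\le\int_{J_j}t\,m^2dt$. We have
\begin{gather}
\sup_{t\in J_j}|\theta(t)-\theta_j|\le m_j+e_j,\label{osc}\\
|\theta_{j+1}-\theta_j-N_j(\theta_j)|\le m_j(m_j+e_j)+e_j .\label{step}
\end{gather}
Let $x_j=\theta_j+\kappa_j(\theta_j)$. By~\eqref{ptwise},
\begin{align*}
x_{j+1}-x_j-d_j(x_j)={}&\big[\theta_{j+1}-\theta_j-N_j(\theta_j)\big]+\big[\kappa_{j+1}(\theta_{j+1})-\kappa_{j+1}(\theta_j)\big]\\
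&+\big[d_j(\theta_j)-d_j(x_j)\big].
\end{align*}
The first bracket is summable by~\eqref{step}. The other two are bounded by $C|\kappa_{j+1}|_{C^1}(m_j+e_j)$ and $C|d_j|_{C^1}|\kappa_j|_{C^0}$, which are products of square summable sequences. By Lemma~\ref{lem:flow}, $x_j$ converges. Since $|\kappa_j|_{C^0}\to0$, so does $\theta_j$. By~\eqref{osc}, so does $\theta(t)$. Theorem~\ref{thmPhase} is proved.\qed

\section{Proof of Theorem~\ref{thmB}}

Put $D'=D^*\setminus\cN$, a set of full measure in $D$. By Theorem~\ref{thmPhase}, a point whose orbit is captured by an element of $D'$ belongs to $\cW_+$. On the other hand, Proposition~\ref{prop:upper} gives
\begin{equation}\label{upperW}
\Leb(\cW_+)\le\Leb(D).
\end{equation}
Everything we prove about $\cW_+$ holds for $\cW_-$ after reversing time.

\emph{Item 1.} Let $E\subset D'$ be compact. Condition~\eqref{t0} holds for large $t_0$, by Proposition~\ref{prop:A}. Let $S$ be given by Proposition~\ref{prop:lower}. As the flow is complete, $\psi_{t_0}^0(S)$ is a compact set of measure at least $\Leb(E)$, and the orbits of its points are captured by elements of $E$.

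Exhausting $D'$ in measure by compact sets, we get a Borel set $\cW_+'\subset\cW_+$ of points captured by elements of $D'$, with $\Leb(\cW_+')\ge\Leb(D)$. By~\eqref{upperW}, both sets have measure $\Leb(D)$. The maps
\[
\Phi_j(z)=\big(q(2^j)-2^j\omega(p(2^j)),\ p(2^j)\big)
\]
preserve $\Leb$. By~\eqref{dyadic}, they converge to $\Omega_+$ on $\cW_+'$. Hence $\Omega_+$ is non-concentrating, by Proposition~\ref{prop:upper}. The image under $\Omega_+$ of the Lebesgue measure on $\cW_+$ is thus bounded by the Lebesgue measure on $\T^n\times D$ and has the same total mass. The two measures are therefore equal. Finally, $\Leb(\cP\setminus\cW)\le2\Leb(B\setminus D)<2\mu$.

\emph{Item 2.} By Proposition~\ref{prop:A}, $\int_0^\infty A^3\le(C_0\varepsilon)^3$. Choose $\varepsilon_0$ with $C_0\varepsilon_0<1$ and $16K(C_0\varepsilon_0)^3<1$. For $\varepsilon\le\varepsilon_0$, condition~\eqref{t0} holds with $t_0=0$ for every compact $E\subset D'\cap B_{1-C_0\varepsilon}$, and the set $S$ of Proposition~\ref{prop:lower} lies in $\cW_+$. Therefore
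\[
\Leb(\cP\setminus\cW_+)\le\Leb(B\setminus D)+\Leb(B\setminus B_{1-C_0\varepsilon}).
\]
Adding the same bound for $\cW_-$ proves the claim.

\emph{Item 3.} Let $\eta'=\eta/6$, and choose a compact $E_0\subset D$ with $\Leb(D\setminus E_0)<\eta'$. Choose $\varepsilon_1\le\varepsilon_0$ so small that the closed $C_0\varepsilon_1$-neighbourhood $E_1$ of $E_0$ lies in $B$ and satisfies $\Leb(E_1\setminus E_0)<\eta'$.

Let $\varepsilon\le\varepsilon_1$. For every compact $E\subset E_0\cap D'$, Proposition~\ref{prop:lower} applies with $t_0=0$, and $S\subset\cW_+\cap(\T^n\times E_1)$ by~\eqref{capt}. This intersection therefore has measure at least $\Leb(E_0)$. It follows that $\Leb((\T^n\times E_1)\setminus\cW_+)<\eta'$, and so
\[
\Leb\big((\T^n\times D)\setminus\cW_+\big)<2\eta' .
\]
By~\eqref{upperW}, we also have $\Leb(\cW_+\setminus(\T^n\times D))<2\eta'$. Together with the displayed bound for $\cW_-$, this gives $\Leb(\cW\triangle(\T^n\times D))<6\eta'=\eta$. For the last assertion take $\eta=\mu-\Leb(B\setminus D)$.\qed

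\section{Proof of Theorem~\ref{thmC}}

We apply one short pulse with random phases in each unit interval of time, and we show that almost every choice of the phases works. Extend $h$ to a compactly supported $C^3$ function on $\R^n$, so that all orbits in $\T^n\times\R^n$ are defined for all times. Constants may depend on this extension.

\emph{The perturbation.} For $j\ge0$ let $x_j=\min\big(1,8^j\alpha(2^{j+1})^2\big)$. Since $\alpha$ is nonincreasing, $\int_{J_{j+1}}t^2\alpha^2dt\le C8^j\alpha(2^{j+1})^2$, and so $\sum x_j=\infty$. Put $s_j=1+x_0+\dots+x_j$ and $\delta_j=(x_j/s_j)^{1/2}\le1$. By the Abel--Dini theorem, $\sum x_j/s_j=\infty$ and $\sum x_j/s_j^2<\infty$. Hence
\begin{equation}\label{deltas}
\sum_j\delta_j^2=\infty,\qquad\sum_j\delta_j^4<\infty .
\end{equation}
For integers $2^j\le m<2^{j+1}$, let $\gamma_m=2^{-3j/2}\delta_j$. Then
\begin{equation}\label{gammas}
\gamma_m\le\alpha(m+1),\qquad\gamma_m\le Cm^{-3/2},\qquad\sum_mm^2\gamma_m^2=\infty .
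\end{equation}
Choose a smooth function $\beta\not\equiv0$ with $0\le\beta\le1$, compactly supported in $(0,1)$, such that $s|\omega|_{C^0}\le1$ for $s$ in its support. Let $\hat\beta(x)=\int\beta(s)e^{\ii sx}ds$. For $|x|\le|\omega|_{C^0}$, we have $|\hat\beta(x)|\ge\beta_0$, where $\beta_0=\cos(1)\int\beta>0$. Let $\xi_{m,\nu}$, for $m\ge1$ and $1\le\nu\le n$, be independent and uniformly distributed on $\T$, and put
\[
c_\nu(t)=\sum_{m\ge1}\gamma_m\,\beta(t-m)\,e^{\ii\xi_{m,\nu}} .
\]
These functions are smooth, and $|c_\nu(t)|\le\alpha(|t|)$.

\emph{A divergent martingale.} Fix an initial point $z\in\cP$ and lift its orbit to $\R^n\times\R^n$. Write $q_m=q(m)$, $p_m=p(m)$ and $\omega_m=\omega(p_m)$. These depend only on the phases with first index less than $m$, which we call the past. Since $\sum\gamma_m<\infty$, the action has a limit $p_+$. On $[m,m+1]$,
\[
\dot p_\nu=\gamma_m\beta(t-m)\sin(q_\nu+\xi_{m,\nu}),\qquad q(t)=q_m+(t-m)\omega_m+O(\gamma_m).
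\]
Therefore
\begin{equation}\label{kick}
\omega_{m+1}-\omega_m=\gamma_m\eta_m+O(\gamma_m^2),
\end{equation}
where
\[
\eta_m=\partial_p^2h(p_m)\,\zeta_m,\qquad\zeta_{m,\nu}=\operatorname{Im}\big(\hat\beta(\omega_{m,\nu})\,e^{\ii(q_{m,\nu}+\xi_{m,\nu})}\big).
\]
Given the past, the $\zeta_{m,\nu}$ are independent and centred, with variance at least $\beta_0^2/2$. So the $\eta_m$ are uniformly bounded martingale differences, and the conditional expectation of $|\eta_m|^2$ is at least $\frac12\beta_0^2|\partial_p^2h(p_m)|^2$.

Let $y_m=q_m-m\omega_m$. By~\eqref{gammas} and~\eqref{kick},
\[
y_{m+1}-y_m=O(\gamma_m)-(m+1)(\omega_{m+1}-\omega_m)=-m\gamma_m\eta_m+O(m^{-3/2}).
\]
The martingale $\sum m\gamma_m\eta_m$ has bounded increments. On the event $\{\partial_p^2h(p_+)\ne0\}$, the conditional variances of at least one of its components have an infinite sum, by~\eqref{gammas}. By (M2), almost surely on this event, $y_m$ does not converge.

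\emph{Divergence of the phase.} Let $G_j=2^j\max_{2^j\le m\le2^{j+1}}|\omega_m-\omega_{2^j}|$. The sum of the $\gamma_m^2$ over $2^j\le m<2^{j+1}$ equals $4^{-j}\delta_j^2$. Hence~\eqref{kick} and (M3) give $\E G_j^4\le C\delta_j^4$. By~\eqref{deltas}, $G_j\to0$ almost surely. For $2^j\le m<2^{j+1}$,
\[
m\,|\omega_m-\omega(p_+)|\le2^{j+1}\Big(2^{-j}G_j+\sum_{i\ge j}2^{-i}G_i\Big)\le6\sup_{i\ge j}G_i .
\]
Thus $q_m-m\omega(p_+)=y_m+o(1)$ almost surely. A continuous curve in $\T^n$ converges only if its lift does. We conclude that, for each $z$ and almost surely, either $\partial_p^2h(p_+)=0$ or $q(t)-t\omega(p_+)$ has no limit in $\T^n$.

By Fubini's theorem, for almost every choice of the phases, this alternative holds for almost every $z\in\cP$. Fix such a choice. Up to a null set, $\cW_+$ is contained in the set of $z$ for which $p_+(z)$ lies in the null set $\{p\in B:\partial_p^2h(p)=0\}$. By Proposition~\ref{prop:upper}, $\Leb(\cW_+)=0$.\qed

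\end{document}
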